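\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Joint densities under time-independent noise: a dichotomy for gPAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
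\maketitle

\begin{abstract}
We determine when the finite-dimensional distributions of the generalized parabolic Anderson model on the two-dimensional torus have densities. For every smooth non-linearity and every bounded initial datum, either the solution is deterministic, or its values at any distinct space-time points have a joint density before explosion. The proof uses Malliavin derivatives of all orders, and unique continuation takes the place of the maximum principle.
\end{abstract}

\tableofcontents

\section{Introduction}

Malliavin calculus \cite{Nua} is the usual way to decide whether the values of a solution to a stochastic equation have a density. For singular SPDEs it was first put to work by Cannizzaro, Friz and Gassiat \cite{CFG}, who considered the generalized parabolic Anderson model (gPAM)
\begin{equation}\label{eq:gpam}
(\partial_t-\Delta)u=g(u)\xi,\qquad u(0,\cdot)=u_0,
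\end{equation}
where $\xi$ is spatial white noise on $\T^2$. The solution \cite{Hai,GIP} exists up to an explosion time $T_\infty$. It is the limit in probability of the solutions to
\begin{equation}\label{eq:ren}
(\partial_t-\Delta)u_\eps=g(u_\eps)\xi_\eps-C_\eps\,gg'(u_\eps),
\end{equation}
with mollified noise $\xi_\eps$ and diverging constants $C_\eps$. By \cite[Theorem 5.4]{CFG}, if $g\ge0$ and $g(u_0)\not\equiv0$, then a single value $u(t,x)$ has a density conditionally on $\{t<T_\infty\}$. We remove both hypotheses and treat any number of points.

\begin{theorem}\label{thm:main}
Let $g\in C^\infty(\R)$, $u_0\in L^\infty(\T^2)$ and $I_0=[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$.
\begin{enumerate}
\item[(a)] If $g\equiv0$ on $I_0$, then $u(t)=e^{t\Delta}u_0$ is deterministic.
\item[(b)] Otherwise, for all distinct points $z_j=(t_j,x_j)\in(0,\infty)\times\T^2$, $1\le j\le n$, and every Lebesgue null set $A\subset\R^n$,
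\[
\mathbb P\big((u(z_1),\dots,u(z_n))\in A,\ \max_jt_j<T_\infty\big)=0.
\]
\end{enumerate}
\end{theorem}

Thus $g$ may change sign, vanish on intervals, or vanish at every value of $u_0$. The points may share their time or their position. If $g,g',g''$ are bounded, then $T_\infty=\infty$ by \cite{CFW} (see also \cite{SZZ}) and no conditioning is needed. Unlike \cite{CFG}, we use all derivatives of $g$. We make no claim about the regularity of the density.

The main difficulty and the steps of the proof are as follows.
\begin{itemize}
\item The Malliavin derivative of $\sum_ja_ju(z_j)$ is $y\mapsto\int g(u(s,y))w(s,y)\dd s$, where $w$ solves the adjoint of the tangent equation. Since the noise does not depend on time, degeneracy says only that this time integral vanishes. We have to exclude cancellations between different times.
\item If degeneracy has positive probability, it occurs to infinite order. The logarithmic divergence of the planar Green function then lets us perturb \eqref{eq:gpam} by drifts which the noise itself does not provide. They are $\chi(y)\,(g^2P(g'))'(u)$, with $P$ any polynomial.
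\item These drifts localize in the value of $\theta=g'(u)$. A blow-up of the second variation shows that a crossing of a level by $\theta(\cdot,y)$ can only be cancelled by another crossing at the same speed. Unique continuation shows that such coincidences do not persist.
\item It follows that $g$ is affine on the range of $u$. The affine equation depends analytically on the noise, and we treat it by deforming the potential.
\end{itemize}

\medskip\noindent
{\bf Densities for singular SPDEs.} After \cite{CFG}, joint densities for solutions tested against space-time functions were obtained by Gassiat and Labb\'e \cite{GL} for $\Phi^4_3$ and by Sch\"onbauer \cite{Sch} for a large class of equations. We follow them in using the adjoint equation. The density theorem of \cite{Sch} requires a Cameron--Martin space which is dense in $L^2$ of space-time and a non-vanishing coefficient, and as noted there it does not cover gPAM. In fact its conclusion fails for \eqref{eq:gpam}: if $g\equiv1$, then $\int u(t,x)\dd x=\int u_0+t\int\xi$ is affine in $t$. For noises which are white in time, sharp conditions for a one-point density go back to Pardoux and Zhang \cite{PZ}; see \cite{CHN} for smoothness and joint laws. Those proofs perturb the noise during a short time interval, which is impossible here.

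\medskip\noindent
{\bf Tools taken from elsewhere.} Our change of unknown is that of Doss and Sussmann \cite{Do,Su}. For linear $g$ it is essentially the one used by Hairer and Labb\'e \cite{HL}. That oscillating shifts of the noise create the drift $gg'$, and that shifts can remove the noise, are ideas from the support theorem of Chouk and Friz \cite{CF}. The product $(\varphi\psi)'$ which we iterate is known in algebra \cite{Dz}, and reading information from higher linearizations is familiar in inverse problems \cite{KLU}. For unique continuation we adapt the Carleman argument of Escauriaza and Vessella \cite{EV,Ve} to a distributional drift. Related results are \cite{BZ}, for Lipschitz coefficients, and \cite{Mo}, for eigenfunctions of the Anderson operator.

\begin{plan}
Section~\ref{sec:mall} contains the probabilistic input and Section~\ref{sec:frame} the pathwise estimates. In Section~\ref{sec:diff} we compute the second variation and produce the new drifts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dens}, and unique continuation in Appendix~\ref{app}.
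\end{plan}

\begin{notation}
We take $\T^2=\R^2/2\pi\mathbb Z^2$ and write $k(t,x)$ for its heat kernel, with $k=0$ for $t\le0$. We set $B^\alpha_p=B^\alpha_{p,\infty}$ and denote the norm of $\CC^\alpha=B^\alpha_\infty$ by $\|\cdot\|_\alpha$. A statement containing $\kappa$ is asserted for every small $\kappa>0$, with constants depending on $\kappa$. We use the standard embedding, interpolation, product and heat flow estimates in Besov spaces \cite[Ch.~2]{BCD}, in particular $\|ab\|_{B^{-\kappa}_p}\lesssim\|a\|_{-\kappa}\|b\|_{B_p^{2\kappa}}$.
\end{notation}

\section{Malliavin calculus along finitely many modes}\label{sec:mall}

Let $\bar\xi$ be the mean of $\xi$ and $X=(-\Delta)^{-1}(\xi-\bar\xi)$. In probability,
\begin{equation}\label{eq:noise}
X_\eps\to X\ \text{ in }\CC^{1-\kappa},\qquad|\nabla X_\eps|^2-C_\eps\to Z_0\ \text{ in }\CC^{-\kappa}
\end{equation}
for a random distribution $Z_0$. This is the periodic version of \cite[Corollary 1.2, Proposition 1.3]{HL}; recall that $C_\eps-\mathbb E|\nabla X_\eps|^2$ converges. We work on the canonical space of $\xi$ and fix a sequence $\eps\to0$ along which \eqref{eq:noise} holds almost surely for all $\kappa$. Let $\Omega_0$ be the set where it holds.

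Let $\PP_N$ be the space of real trigonometric polynomials of degree at most $N$, and $\PP=\bigcup_N\PP_N$. Then $\Omega_0+\PP=\Omega_0$. A measurable map $F:\Omega_0\to\R^n$ is called \emph{$\PP$-smooth} if $h\mapsto F(\omega+h)$ is smooth on each $\PP_N$ for every $\omega\in\Omega_0$. Its derivative at $h=0$ is denoted by $DF(\omega):\PP\to\R^n$.

\begin{lemma}\label{lem:mall}
Let $F$ be $\PP$-smooth.
\begin{enumerate}
\item[(i)] Almost surely on $\{F=0\}$, the derivatives of all orders of $h\mapsto F(\omega+h)$ vanish at $h=0$.
\item[(ii)] If $DF$ is almost surely onto, then $F$ has a density.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the modes outside $\PP_N$. Then $F$ is a smooth function of a non-degenerate Gaussian vector. The gradient of a smooth function vanishes almost everywhere on its zero set, and iteration gives (i). The preimage of a null set under a submersion is null. Applying this where $DF|_{\PP_N}$ is onto and letting $N\to\infty$ gives (ii), which is a case of the Bouleau--Hirsch criterion.
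\end{proof}

\section{The framework}\label{sec:frame}

The abstract fixed point problem defining $u$ has a unique solution \cite[Proposition 3.23]{CFG}, and it involves $g$ only through $g(u)$ and $g'(u)$. Hence we have \emph{locality}: if $t<T_\infty$ and $(g,g')=(\tilde g,\tilde g')$ on $u((0,t]\times\T^2)$, then the solutions for $g$ and $\tilde g$ agree up to time $t$. If $g$ has compact support, then $T_\infty=\infty$ and the $u_\eps$ are bounded uniformly in $\eps$ and time \cite[Proposition 3.28]{CFG}.

By locality it suffices to prove Theorem~\ref{thm:main} for $g\in C_c^\infty(\R)$. We assume this from now on, except in Section~\ref{sec:affine}. We fix $T>\max_jt_j$ and, until the end of Section~\ref{sec:twin}, a point $\omega\in\Omega_0$.

\subsection{A change of unknown}

A \emph{drift} is a finite sum $f(y,r)=\sum_i\chi_i(y)\varphi_i(r)$ with $\chi_i\in C^\infty(\T^2)$ and $\varphi_i\in C^\infty(\R)$. Let $u^f_\eps$ solve \eqref{eq:ren} with $f(y,u_\eps)$ added to the right-hand side. Put
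\[
Y(t)=X-e^{t\Delta}X+t\bar\xi,\qquad Z(t)=Z_0-2\nabla X\cdot\nabla e^{t\Delta}X+|\nabla e^{t\Delta}X|^2 .
\]
Then $(\partial_t-\Delta)Y=\xi$, $Y(0)=0$, and
\begin{equation}\label{eq:Y}
\|Y(t)\|_{1-\kappa}\lesssim1,\qquad\|Y(t)\|_{L^\infty}+t\|\partial_tY(t)\|_{L^\infty}\lesssim t^{1/2-\kappa},\qquad\|Z(t)\|_{-\kappa}\lesssim t^{-\kappa}.
\end{equation}
The approximations $Y_\eps$ and $Z_\eps=|\nabla Y_\eps|^2-C_\eps$ converge in the corresponding norms.

Let $\Phi(a,r)$ be the flow $\partial_a\Phi=g(\Phi)$, $\Phi(0,r)=r$. By the chain rule, $u^f_\eps=\Phi(Y_\eps,v_\eps)$, where $v_\eps$ solves the mollified version of
\begin{equation}\label{eq:v}
(\partial_t-\Delta)v=\frac{f(y,\Phi)}{\Phi_r}+\frac{gg'(\Phi)}{\Phi_r}Z+2g'(\Phi)\nabla Y\cdot\nabla v+\frac{\Phi_{rr}}{\Phi_r}|\nabla v|^2,\qquad v(0)=u_0.
\end{equation}
Here $\Phi$ and its derivatives are evaluated at $(Y,v)$.

\begin{proposition}\label{prop:sol}
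Fix the $\varphi_i$ and let the $\chi_i$ be small in the supremum norm. Then $v_\eps$ converges to a solution $v$ of \eqref{eq:v} in the norm
\begin{equation}\label{eq:norm}
\sup_{0<t\le T}\big(\|v(t)\|_{L^\infty}+t^{1-\kappa}\|v(t)\|_{2-2\kappa}\big).
\end{equation}
The map $(\chi_i)\mapsto v$ is smooth for these norms, and the convergence holds locally uniformly with all derivatives. Set $u^f=\Phi(Y,v)$. For $f=0$ the map $t\mapsto v(t)\in\CC^{2-\kappa}$ is smooth on $(0,T]$, and $\partial_tu_\eps\to\partial_tu$ locally uniformly there. Finally, $\|u(t)-e^{t\Delta}u_0\|_{L^\infty}\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
On a ball for \eqref{eq:norm}, interpolation gives $\|v(t)\|_\alpha\lesssim t^{-\alpha/2}$ for $0<\alpha\le2-2\kappa$ and $\|\nabla v(t)\|_{L^\infty}\lesssim t^{-1/2}$. Since $\Phi_{rr}(0,\cdot)=0$, the coefficient $\Phi_{rr}/\Phi_r$ is $Y$ times a smooth function of $(Y,v)$. By \eqref{eq:Y}, the right-hand side of \eqref{eq:v} is therefore $O(t^{-1/2-2\kappa})$ in $\CC^{-\kappa}$. The same holds for its derivatives of every order in $(v,\chi_i)$, and all of them are continuous in $(Y,Z)$. On $[0,\tau]$ the Duhamel integral thus has norm $O(\tau^{1/4})$. The contraction principle with parameters gives the local statement, smooth dependence on $u_0\in L^\infty$, and the last assertion. The time $\tau$ depends on $u_0$ only through $\|u_0\|_{L^\infty}$.

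For $f=0$ the solution stays bounded, so we reach $T$ by restarting at the multiples $t_0$ of $\tau/2$, with $Y(t-t_0)$ in place of $Y(t)$. By continuity the same steps work for small $f$. Since $Y(t)-Y(t-t_0)$ is smooth for $t>t_0$, the flow property of $\Phi$ transfers the bounds to $v$.

For time regularity we use the parameter trick of \cite{An}. At positive times $v^\sharp=\Phi(-X,u)=\Phi(Y-X,v)$ solves \eqref{eq:v} with $(X,Z_0,\bar\xi g)$ in place of $(Y,Z,f)$. Call the right-hand side $\mathcal N(v^\sharp)$. The function $t\mapsto v^\sharp(t_0+at)$ is the fixed point of
\[
V\mapsto e^{at\Delta}v^\sharp(t_0)+a\int_0^te^{a(t-s)\Delta}\mathcal N(V(s))\dd s
\]
in $L^\infty([0,\tau];\CC^{2-\kappa})$, for small $\tau$. This contraction is smooth in $(a,V)$ for $a$ near $1$, because $(t\Delta)^je^{t\Delta}$ obeys the same bounds as $e^{t\Delta}$. Hence $v^\sharp(t_0+a\tau)$ is smooth in $a$, with derivatives continuous in the noise. As $Y-X$ is smooth for $t>0$, the claims follow.
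\end{proof}

In particular $u(\omega+h)=u^{hg}(\omega)$ for small $h\in\PP_N$, so point values of $u$ are $\PP$-smooth.

\subsection{The tangent equation and its adjoint}

\begin{lemma}\label{lem:lin}
Suppose that $\|b(t)\|_{-\kappa}\lesssim(t-s)^{-\kappa}$ and $\|c(t)\|_{-\kappa}\lesssim(t-s)^{-1/2-\kappa}$ for $t\in(s,T]$. The propagator $S_{s,t}$ of
\begin{equation}\label{eq:lin}
(\partial_t-\Delta)W=b\cdot\nabla W+cW
\end{equation}
satisfies, for $0<\beta<2$,
\begin{align}
\|S_{s,t}\|_{L^p\to B^\beta_q}&\lesssim(t-s)^{-\beta/2-1/p+1/q}&&(1\le p\le q\le\infty),\label{eq:S1}\\
\|S_{s,t}-e^{(t-s)\Delta}\|_{L^p\to L^\infty}&\lesssim(t-s)^{1/4-1/p}&&(p=1,\infty).\label{eq:S2}
\end{align}
It is an entire function of $(b,c)$ in the norms defined by these bounds.
\end{lemma}

\begin{proof}
We may take $\beta>1$. If $\|W(t)\|_{L^p}+(t-s)^{\beta/2}\|W(t)\|_{B^\beta_p}$ is bounded, the right-hand side of \eqref{eq:lin} is $O((t-s)^{-1/2-2\kappa})$ in $B^{-\kappa}_p$. So the $j$th Picard iteration gains a factor $C(t-s)^{1/4}$ times a Beta integral which tends to $0$ as $j\to\infty$. The Picard series is therefore entire, and \eqref{eq:S1} holds for $p=q$. For $p<q$, split $[s,t]$ into three equal parts and use twice the inequality
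\[
\|W\|_{L^q}\lesssim\|W\|_{L^p}^{1-\vartheta}\|W\|_{B^\beta_p}^\vartheta,\qquad\vartheta=\tfrac2\beta\big(\tfrac1p-\tfrac1q\big)<1.
\]
For \eqref{eq:S2}, split the Duhamel integral at its midpoint. Estimate the integrand in $B^{-\kappa}_p$ on the first half and in $\CC^{-\kappa}$ on the second. This gives $O((t-s)^{1/2-3\kappa-1/p})$.
\end{proof}

Write $H_\eps(y,r)=g(r)\xi_\eps(y)-C_\eps gg'(r)+f(y,r)$. The mollified tangent operator and its adjoint are $\pm\partial_t-\Delta-\partial_rH_\eps(y,u_\eps^f)$. We conjugate both by $m=\Phi_r(Y,v)$, which is bounded above and below. The tangent equation becomes the linearization of \eqref{eq:v}, that is \eqref{eq:lin} with
\[
b=2\nabla\log m=2g'(\Phi)\nabla Y+2\frac{\Phi_{rr}}{\Phi_r}\nabla v
\]
and with $c$ obtained by differentiating the four coefficients of \eqref{eq:v} in $r$. The adjoint equation becomes the same equation backwards in time, with $c+2\partial_t\log m$ in place of $c$. We have $\partial_t\log m=g'(\Phi)\partial_tY+(\Phi_{rr}/\Phi_r)\partial_tv$ and $\|\partial_tv\|_{-\kappa}\lesssim t^{-1}$. The estimates used for Proposition~\ref{prop:sol} thus give
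\begin{equation}\label{eq:bc}
\|b(t)\|_{-\kappa}\lesssim t^{-\kappa},\qquad\|c(t)\|_{-\kappa}+\|\partial_t\log m(t)\|_{-\kappa}\lesssim t^{-1/2-\kappa}.
\end{equation}
These coefficients converge as $\eps\to0$ and are smooth in the $\chi_i$. By a solution of the limiting tangent or adjoint equation we mean $m$ times a $\CC^{3/2}$-valued solution of the conjugated one.

Let $G(s,y;t,x)$ be the kernel of the tangent propagator $m(t)S_{s,t}m(s)^{-1}$, with $G=0$ for $s\ge t$. On $\{0<s<t\}$ it is the locally uniform limit of the mollified kernels. So it is continuous there, and it solves the adjoint equation in $(s,y)$.

Since $m-1$ is $Y$ times a smooth function of $(Y,v)$, we have $\|m(t)\|_{1/2}\lesssim1$. Interpolation with \eqref{eq:bc} shows that $m$ is $\frac14$-H\"older in time. Hence \eqref{eq:S2} yields
\begin{equation}\label{eq:G}
|G(s,y;t,x)-k(t-s,x-y)|\lesssim(t-s)^{-3/4}.
\end{equation}
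Derivatives of $G$ in the $\chi_i$ are also $O((t-s)^{-3/4})$.

For the rest of this section $f=0$. Note that $\partial_tu$ solves the tangent equation at positive times, because \eqref{eq:ren} is autonomous.

\begin{proposition}\label{prop:ucp}
Let $I\subset I'\subset(0,T)$ be non-empty open intervals, and let $E\subset\T^2$ have positive measure. A solution of the tangent or adjoint equation on $I'\times\T^2$ which vanishes on $I\times E$ vanishes identically.
\end{proposition}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{corollary}\label{cor:ind}
Let $z_j=(t_j,x_j)$ be finitely many distinct points of $(0,T)\times\T^2$. If $w=\sum_ja_jG(\cdot\,;z_j)$ vanishes on such a set $I\times E$, then $a_j=0$ whenever $t_j>\inf I$.
\end{corollary}

\begin{proof}
Otherwise let $t'$ be the smallest $t_j>\inf I$ with $a_j\ne0$. By Proposition~\ref{prop:ucp}, $w=0$ on $(\inf I,t')\times\T^2$. But as $s\uparrow t'$, $w(s)$ converges weakly to $\sum_{t_j=t'}a_j\delta_{x_j}$ plus a continuous function, and this is not zero.
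\end{proof}

\section{Higher derivatives of the solution map}\label{sec:diff}

\subsection{The second variation}

An \emph{observable} is a functional
\[
\Psi(u)=\Gamma\Big(\int Q_1(u)\dd\nu_1,\dots,\int Q_l(u)\dd\nu_l\Big),
\]
where $\Gamma$ and the $Q_i$ are smooth. Each $\nu_i$ is a finite linear combination of Dirac masses at points $(t,x)$ and of length measures on compact segments $I\times\{x\}$, all inside $(0,T)\times\T^2$. We call the finitely many $x$ involved the \emph{sites} of $\Psi$. The derivative $\Psi'(u)$ is a finite measure carried by these points and segments, and $\Psi''(u)$ is a finite measure on pairs of them. The \emph{adjoint state} of $\Psi$ is
\[
w(z)=\int G(z;z')\,\Psi'(u)(\mathrm dz').
\]
By \eqref{eq:G}, $w$ is integrable, and it is bounded at small times. It is continuous near $(s,y)$ if $s>0$ is not the time of a Dirac mass and $y$ is not a site.

We write $D^l\Psi(f_1,\dots,f_l)$ for the derivatives of $f\mapsto\Psi(u^f)$. Inside integrals and norms, $f_i$ and $f_i'$ stand for $f_i(y,u(s,y))$ and $\partial_rf_i(y,u(s,y))$. Let $\G F(z')=\int G(z;z')F(z)\dd z$, and let $\K$ be the same operator with the heat kernel in place of $G$. Then $Du(f_1)=\G f_1$ and $D\Psi(f_1)=\int wf_1$. Setting $\|F\|_*=\|F\|_{L^{20}((0,T);L^1(\T^2))}$, we get from \eqref{eq:G}
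\begin{equation}\label{eq:GK}
\|\G F-\K F\|_{L^\infty}\lesssim\|F\|_* .
\end{equation}

\begin{lemma}\label{lem:second}
At any small base drift $f$,
\[
D^2\Psi(f_1,f_2)=M(f_1,f_2)+\Psi''(u)(\G f_1,\G f_2)+R(f_1,f_2),\qquad M(f_1,f_2)=\int w\,(f_1'\,\K f_2+f_2'\,\K f_1),
\]
where
\begin{equation}\label{eq:R}
|R(f_1,f_2)|\lesssim\|wf_1'\|_{L^1}\|f_2\|_*+\|wf_2'\|_{L^1}\|f_1\|_*+\|f_1\|_*\|f_2\|_* .
\end{equation}
If $f$ depends linearly on $\eta\in\R^l$, then $\partial_\eta^\alpha R$ obeys the same bound, with each norm replaced by the sum of the norms of the $\eta$-derivatives of order at most $|\alpha|$.
\end{lemma}

\begin{proof}
For the mollified equation, two differentiations give
\[
D^2\Psi(f_1,f_2)=\Psi''(u)(\G f_1,\G f_2)+\int w\,(f_1'\,\G f_2+f_2'\,\G f_1)+\int_0^T\langle q,\tilde w\tilde u_1\tilde u_2\rangle\dd t,
\]
where $\tilde w=w/m$, $\tilde u_i=\G f_i/m$ and $q=m^3\partial_r^2H_\eps(y,u)$. In view of \eqref{eq:GK}, only the last term has to be estimated.

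Put $A(a,r)=g''(\Phi)\Phi_r^3$. Then $A_a=(gg''' +3g'g'')(\Phi)\Phi_r^3=(gg')''(\Phi)\Phi_r^3$. Hence, dropping $\eps$ from $Y$, $Z$ and $v$,
\[
q-m^3\partial_r^2f=A\xi_\eps-C_\eps A_a=A\,\partial_tY-\operatorname{div}(A\nabla Y)+A_aZ+A_r\nabla v\cdot\nabla Y .
\]
This expression converges as $\eps\to0$, and $\|q(t)\|_{-1-\kappa}\lesssim t^{-1/2-\kappa}$.

Let $\mathcal B=B^{11/10}_{3/2}$, which embeds in $L^6$. Since $\frac23+\frac16+\frac16=1$, the product of three elements of $\mathcal B$ lies in $B_1^{11/10}$, and this space pairs with $\CC^{-1-\kappa}$. By \eqref{eq:S1} and H\"older's inequality,
\[
\|\tilde u_i(t)\|_{\mathcal B}\lesssim\int_0^t(t-s)^{-53/60}\|f_i(s)\|_{L^1}\dd s\lesssim t^{1/15}\|f_i\|_* .
\]
The same bound $L^1\to\mathcal B$ for the adjoint equation shows that $\|\tilde w(t)\|_{\mathcal B}$ is integrable away from $t=0$. Near $0$ the function $w$ is bounded. Lemma~\ref{lem:lin}, applied backwards from time $2t$ to time $t$, then gives $\|\tilde w(t)\|_{\mathcal B}\lesssim t^{-11/20}$. Since $-\frac12-\frac{11}{20}+\frac2{15}>-1$, the last term is $O(\|f_1\|_*\|f_2\|_*)$, and all terms pass to the limit.

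Finally $m$, $q$, $\Psi'(u)$ and the propagators are smooth in $\eta$ in the norms just used, so Leibniz's rule gives the last assertion.
\end{proof}

\subsection{New directions from the logarithmic divergence}

Unless stated otherwise, derivatives are now taken at $f=0$.

\begin{definition}
An observable $\Psi$ is \emph{flat} at $\omega$ if $D^l\Psi(h_1g,\dots,h_lg)=0$ for all $l\ge1$ and $h_i\in\PP$.
\end{definition}

Let $\mathcal S\subset C^\infty(\R)$ be the smallest vector space which contains $g$ and is stable under $(\varphi,\psi)\mapsto(\varphi\psi)'$. For a smooth function $P$ put
\begin{equation}\label{eq:phiP}
\varphi_P=(g^2P(g'))'=2gg'P(g')+g^2g''P'(g').
\end{equation}

\begin{proposition}\label{prop:dir}
If $\Psi$ is flat, then $D^l\Psi(\chi_1\varphi_1,\dots,\chi_l\varphi_l)=0$ for all $l\ge1$, $\chi_i\in C^\infty(\T^2)$ and $\varphi_i\in\mathcal S$. Moreover $\varphi_P\in\mathcal S$ for every polynomial $P$.
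\end{proposition}

\begin{proof}
Let $\rho^\mu_y=k(\mu,\cdot-y)$. We claim that for all drifts $f_1,\dots,f_l$, $l\ge0$, and all smooth $\chi,\varphi,\psi$,
\begin{equation}\label{eq:log}
\lim_{\mu\to0}\frac{4\pi}{|\log\mu|}\int_{\T^2}D^{l+2}\Psi(f_1,\dots,f_l,\chi\rho_y^\mu\varphi,\rho_y^\mu\psi)\dd y=D^{l+1}\Psi\big(f_1,\dots,f_l,\chi(\varphi\psi)'\big).
\end{equation}
Apply Lemma~\ref{lem:second} to the last two directions, at the base drift $\sum_i\eta_if_i$. Since $\rho_y^\mu(x)$ has integral one in each of $x$ and $y$, the $y$-integral of $R$ is bounded uniformly in $\mu$. So is that of the $\Psi''$ term, because by \eqref{eq:G} both of its arguments are at most
\[
C+C\int_0^Tk(s+\mu,x-y)\dd s
\]
at the point $(t,x)$, and this is bounded in $L^2(\mathrm dy)$. The same holds for all $\eta$-derivatives of these two terms.

The $y$-integral of the first half of $M$ is
\[
\iint w(t,x)\chi(x)\varphi'(u(t,x))\Big[\int_0^t\!\!\int k(s,x')k(2\mu,x')\,\psi(u(t-s,x-x'))\dd x'\dd s\Big]\dd x\dd t .
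\]
The positive kernel in the bracket has mass $\int_0^tk(s+2\mu,0)\dd s\sim|\log\mu|/4\pi$. Its mass outside any neighbourhood of the origin stays bounded. Now $w$ is integrable, and $u$ is bounded and continuous at positive times. So after normalization the expression tends to $\int w\chi\,(\varphi'\psi)(u)$. The $\eta$-derivatives of $w$ and $u$ have the same properties, hence the $\eta$-derivatives of the expression converge too. The second half of $M$ gives $\varphi\psi'$. The total is $D\Psi(\chi(\varphi\psi)')$ at the base drift, and applying $\partial_{\eta_1}\cdots\partial_{\eta_l}$ at $\eta=0$ proves \eqref{eq:log}.

If all $\varphi_i$ equal $g$, the first assertion follows from flatness and the density of $\PP$ in the supremum norm. By multilinearity it remains to treat iterated products of copies of $g$. This follows from \eqref{eq:log}, for all $l$ at once, by induction on the total number of products in $\varphi_1,\dots,\varphi_l$.

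For the second assertion put $\psi_j=(g^2g'^j)'$. Then $\psi_0=2gg'$ and $\psi_1=\frac12(g\psi_0)'$ lie in $\mathcal S$. For $j\ge1$, \eqref{eq:phiP} gives
\[
\tfrac j2\,\psi_0\psi_{j-1}-(j-1)\,g\psi_j=2g^2g'^{\,j+1}.
\]
Differentiating, we obtain $\psi_{j+1}\in\mathcal S$ by induction.
\end{proof}

\section{Existence of joint densities}\label{sec:dens}

\subsection{Crossings can only cancel at equal speed}\label{sec:twin}

Since $e^{t\Delta}u_0\to u_0$ almost everywhere, the theorems of Egorov and Lusin give a deterministic set $\mathcal Y\subset\T^2$ of full measure which is a countable union of compact sets $E$ on which $u_0$ is continuous and the convergence is uniform. We may assume that every ball centred in $E$ meets $E$ in positive measure. By Proposition~\ref{prop:sol}, $u$ is continuous on $[0,T]\times E$.

Set $\theta=g'(u)$. A level $c\in\R$ is \emph{regular} for $y\in\mathcal Y$ if $c\notin\{\theta(0,y),\theta(T,y)\}$ and $\partial_s\theta(s,y)\ne0$ whenever $\theta(s,y)=c$. The other levels form a compact set, which is null by Sard's theorem. A regular level is crossed at finitely many times $s_1<\dots<s_N$, and we write $\sigma_j=\partial_s\theta(s_j,y)$. Since $\partial_s\theta=g''(u)\partial_su$, we have $g''(u(s_j,y))\ne0$.

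\begin{proposition}\label{prop:twin}
Let $\Psi$ be flat, with adjoint state $w$. Let $y\in\mathcal Y$ not be a site, and let $c$ be regular for $y$, with no $s_j$ equal to the time of a Dirac mass of $\Psi$. If $g(u)w\ne0$ at $(s_i,y)$, then there is $j\ne i$ with $|\sigma_j|=|\sigma_i|$ and $w(s_j,y)\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: point sources.} Let $B$ be a closed ball around $y$ containing no site. Take $f_l=\chi_l\varphi_{P_l}$, $l=1,2$, with $\chi_l$ smooth and supported in $B$ and $P_l$ a polynomial. Then $D^2\Psi(f_1,f_2)=0$ by Proposition~\ref{prop:dir}. Above the sites, \eqref{eq:G} gives $|\G f_l|\lesssim\|f_l\|_*$. Lemma~\ref{lem:second} thus yields
\begin{equation}\label{eq:M}
|M(f_1,f_2)|\lesssim\|wf_1'\|_{L^1}\|f_2\|_*+\|wf_2'\|_{L^1}\|f_1\|_*+\|f_1\|_*\|f_2\|_* .
\end{equation}
By dominated convergence, \eqref{eq:M} extends to $P_l\in C_c^\infty(\R)$ and to bounded measurable $\chi_l$ supported in $B$.

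Let $E\ni y$ be one of the compact sets above. Put $y_1=y$, and let $y_2\in E\setminus\{y\}$ tend to $y$. Write $\lambda=|y_1-y_2|$, $c_1=c$ and $c_2=\theta(s_i,y_2)$. For fixed $\pi_1,\pi_2\in C_c^\infty(\R)$ choose
\[
P_l(\vartheta)=\lambda^2\pi_l\big((\vartheta-c_l)/\lambda^2\big).
\]
By continuity on $[0,T]\times E$, for $y'\in E$ close to $y$ the function $\theta(\cdot,y')$ is close to $c$ only near the $s_j$. There $w$ and $\partial_s\theta$ are continuous. In particular $\theta(\cdot,y_2)$ crosses $c_2$ exactly once near each $s_j$, at a time $s_j'\to s_j$, and $s_i'=s_i$.

For fixed small $\lambda$, let $\chi_l$ be the normalized indicator of $E\cap B(y_l,\mu)$ and send $\mu\to0$. Then \eqref{eq:M} holds with $\chi_l=\delta_{y_l}$. The function $\varphi_{P_l}(u(\cdot,y_l))$ is bounded and supported on $N$ intervals of length $O(\lambda^2)$, while $\varphi_{P_l}'=O(\lambda^{-2})$. So $\|wf_l'\|_{L^1}=O(1)$ and $\|f_l\|_*=O(\lambda^{1/10})$. We conclude that
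\begin{multline}\label{eq:Mlam}
\iint\Big[w(s,y_1)\,\varphi_{P_1}'(u(s,y_1))\,\varphi_{P_2}(u(s',y_2))\,k(s-s',y_1-y_2)\\
+w(s',y_2)\,\varphi_{P_1}(u(s,y_1))\,\varphi_{P_2}'(u(s',y_2))\,k(s'-s,y_1-y_2)\Big]\dd s\dd s'\longrightarrow0 .
\end{multline}

\emph{Step 2: the limit.} Along a subsequence, $(s_j'-s_j)/\lambda^2\to d_j\in[-\infty,\infty]$ for every $j$, and $d_i=0$. Uniformly for $\lambda^2|a|\le T$,
\[
\lambda^2k(\lambda^2a,y_1-y_2)=\mathsf k(a)+O(\lambda^2),\qquad\mathsf k(a)=\frac{e^{-1/(4a)}}{4\pi a}\mathbf 1_{a>0}.
\]
Hence pairs $(s,s')$ near different crossings contribute $O(\lambda^2)$ to \eqref{eq:Mlam}, and crossings with $d_j$ infinite contribute $o(1)$. For the others, substitute $s=s_j+\lambda^2a$ and $s'=s_j'+\lambda^2a'$. By \eqref{eq:phiP},
\[
\varphi_{P_l}=g^2g''\pi_l'+O(\lambda^2),\qquad\lambda^2\varphi_{P_l}'=g^2g''^2\pi_l''+O(\lambda^2),
\]
with $\pi_l'$ and $\pi_l''$ evaluated at $(g'-c_l)/\lambda^2$. Let $Q_j$ be the value of $w\,g(u)^4g''(u)^3$ at $(s_j,y)$. The $j$th crossing contributes in the limit
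\[
Q_j\iint\big[\pi_1''(\sigma_ja)\pi_2'(\sigma_ja')\,\mathsf k(a-a'-d_j)+\pi_1'(\sigma_ja)\pi_2''(\sigma_ja')\,\mathsf k(a'-a+d_j)\big]\dd a\dd a' .
\]
We integrate by parts and change variables. Then \eqref{eq:Mlam} becomes $\iint\pi_1'(\alpha)\pi_2'(\alpha')\Lambda(\alpha-\alpha')\dd\alpha\dd\alpha'=0$, where
\[
\Lambda(\alpha)=\sum_{j:\,|d_j|<\infty}Q_j\sigma_j^{-3}\,\mathsf k'\big(|\alpha/\sigma_j-d_j|\big).
\]
As $\pi_1,\pi_2$ are arbitrary, $\Lambda''=0$. Since $\Lambda$ decays at infinity, $\Lambda=0$.

\emph{Step 3: separation.} The terms of $\Lambda$ with $d_j\ne0$ are real analytic near $\alpha=0$. Those with $d_j=0$ vanish there to infinite order. Their sum is thus both analytic and flat at $0$, so it is zero near $0$. As $\alpha\to0$,
\[
\mathsf k'(|\alpha/\sigma|)\sim\frac{|\sigma|^3}{16\pi|\alpha|^3}\,e^{-|\sigma|/(4|\alpha|)},
\]
so these germs are linearly independent for different $|\sigma|$. Since $d_i=0$ and $Q_i\ne0$, there is $j\ne i$ with $|\sigma_j|=|\sigma_i|$ and $Q_j\ne0$.
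\end{proof}

\subsection{The solution does not repeat itself}

On an open interval $J$ of levels regular for $y$, the crossing times are smooth monotone functions $s_1(c)<\dots<s_N(c)$, with derivatives $\dot s_j=1/\sigma_j$. We call $J$ \emph{clean} for $y$ if $g(u(s_j(c),y))\ne0$ for all $j$ and $c\in J$, and if for each pair $i,j$ the equality $|\dot s_i|=|\dot s_j|$ holds either everywhere or nowhere on $J$. In the first case we write $i\sim j$.

Every open interval contains a clean one. Indeed, the regular levels are open and dense. The function $g(u(s_j(c),y))$ cannot vanish on an interval, because $u(s_j(c),y)$ is injective in $c$ and $g''\ne0$ there. Shrinking the interval finitely many times gives both conditions.

We call $y\in\mathcal Y$ \emph{repetitive} if it has a clean interval with $i\sim j$ for some $i\ne j$.

\begin{proposition}\label{prop:rep}
Almost surely, the repetitive points form a Lebesgue null set.
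\end{proposition}

\begin{proof}
For each open interval $J_-$ with rational endpoints, fix a countable subset of $C_c^\infty(J_-)$ which is dense for the $C^1$ norm. For $P$ in this subset and compact intervals $I_1,I_2\subset(0,T)$ with rational endpoints, consider the observable
\[
\Psi_{P,y}=\int_{I_2}P(\theta(s,y))\dd s-\int_{I_1}P(\theta(s,y))\dd s .
\]
By Lemma~\ref{lem:mall}(i) and Fubini's theorem, almost every $\omega$ has the following property: for almost every $y$, each of these countably many observables is flat if it vanishes. Fix such an $\omega$ and discard the exceptional $y$.

Let $y$ be repetitive, with clean interval $J$. Let $i<j$ be the \emph{first two} indices of a non-trivial class of $\sim$. Choose disjoint rational compact intervals $I_1\subset s_i(J)$ and $I_2\subset s_j(J)$ around the two crossings of some level. Since $s_j$ is strictly monotone, we can then choose a rational time $r$ and rational open intervals $J_-\subset J$ and $I\subset I_1$ such that
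\begin{equation}\label{eq:data}
s_i(J_-)\subset I_1,\qquad s_j(J_-)\subset I_2\cap(0,r),\qquad s_j(\theta(s,y))>r\ \text{ for }s\in I .
\end{equation}
Suppose that the repetitive points are not a null set. Then a single choice of $(I_1,I_2,r,J_-,I)$ serves all $y$ in a set $E$ of positive outer measure. Fix $y^*\in E$ and $P$ in the countable subset of $C_c^\infty(J_-)$. Then
\[
\Psi_{P,y^*}=\int_{J_-}P(c)\big(|\dot s_j(c)|-|\dot s_i(c)|\big)\dd c=0,
\]
so $\Psi_{P,y^*}$ is flat. By \eqref{eq:data} its adjoint state $w_P$ vanishes after time $r$.

Let $y\in E\setminus\{y^*\}$ and $s\in I$. Every other crossing of the level $\theta(s,y)$ at the same speed has an index in the class of $i$. So that index is at least $j$, and the crossing occurs after time $r$. Proposition~\ref{prop:twin} therefore forces $w_P(s,y)=0$.

Now let $s_i,s_j$ refer to $y^*$. Changing variables from time to level gives $w_P=\int_{J_-}P'(c)\,G_c\dd c$, where
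\[
G_c=\alpha_j(c)\,G(\cdot\,;s_j(c),y^*)-\alpha_i(c)\,G(\cdot\,;s_i(c),y^*),\qquad\alpha_l(c)=g''(u(s_l(c),y^*))\,|\dot s_l(c)|\ne0 .
\]
By \eqref{eq:data}, $I$ meets neither $s_i(J_-)$ nor $s_j(J_-)$. So $G_c(s,y)$ is continuous on $J_-\times I\times\T^2$. Varying $P$, we find that it does not depend on $c$ when $(s,y)\in I\times(E\setminus\{y^*\})$. Thus for $c\ne c'$ in $J_-$, the function $G_c-G_{c'}$ vanishes on $I\times\overline{E\setminus\{y^*\}}$, and this closure has positive measure. But it is a combination of four kernels with distinct poles and non-zero coefficients, and two of the poles are later than $I$. This contradicts Corollary~\ref{cor:ind}.
\end{proof}

\subsection{Affine non-linearities}\label{sec:affine}

\begin{proposition}\label{prop:aff}
Let $g$ be affine and not identically zero on $I_0$. Then $F=(u(z_1),\dots,u(z_n))$ is $\PP$-smooth, and $DF$ is almost surely onto.
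\end{proposition}

\begin{proof}
If $g$ is a non-zero constant, then $F$ is affine in the noise. A vector $a\ne0$ orthogonal to the range of $DF$ would satisfy $\sum_ja_j\int_0^{t_j}k(s,x_j-\cdot)\dd s=0$. Applying $\Delta$ and separating the Dirac masses from the smooth part gives $\sum_ja_je^{t_j\Delta}\delta_{x_j}=0$. Cancel the injective operator $e^{t_*\Delta}$, where $t_*$ is the smallest $t_j$ with $a_j\ne0$. A non-trivial sum of Dirac masses would then be smooth, which is absurd.

Otherwise, after adding a constant to $u$, we have $g(r)=\beta r$ with $\beta\ne0$ and $u_0\ne0$.

\emph{Step 1: removing the noise.} For a smooth potential $V$, let $F(V)$ have the entries $(e^{t_j(\Delta+V)}u_0)(x_j)$. If $V=B-\Delta A-|\nabla A|^2$, conjugation by $e^A$ turns $\Delta+V$ into $\Delta+2\nabla A\cdot\nabla+B$. By Lemma~\ref{lem:lin}, $F$ extends to an entire function of $(A,B)\in\CC^{1-\kappa}\times\CC^{-\kappa}$. Our random vector is its value at $(\beta X,\beta\bar\xi+\beta^2Z_0)$, and a shift by $h$ adds $\beta h$ to $B$. So it is $\PP$-smooth.

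Suppose that $DF$ fails to be onto with positive probability. Apply Lemma~\ref{lem:mall}(i) to its $n\times n$ minors. By analyticity and density, there is a realization $(A,B)$ such that $DF$ has rank less than $n$ at $(A,B+h)$ for all smooth $h$. For smooth $A_1$, the pairs $(A,B)$ and
\[
(A-A_1,\ B-\Delta A_1-2\nabla A\cdot\nabla A_1+|\nabla A_1|^2)
\]
describe the same equation. By the choice of $A_1$ and $h$ we can therefore approximate any smooth pair. So the rank is less than $n$ on the closure of the smooth pairs.

Choose open discs $D_1,\dots,D_n$ whose closures are disjoint and avoid the $x_j$, and such that $u_0\ne0$ in each $L^\infty(D_l)$. Let $\delta_\Sigma$ be length measure on $\Sigma=\bigcup_l\partial D_l$. The closure just mentioned includes the potentials
\[
V_L=-L\,\delta_\Sigma+\sum_lr_l\mathbf 1_{D_l},\qquad L>0,\ r_l\in\R,
\]
understood as quadratic forms. Indeed, $A=(-\Delta)^{-1}(V_L-\bar V_L)$ is Lipschitz, so under mollification $\nabla A$ and $B=|\nabla A|^2+\bar V_L$ converge in every $L^p$, $p<\infty$. Hence $DF(V_L)$ has rank less than $n$.

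\emph{Step 2: decoupling the discs.} Let $u_L(s)=e^{s(\Delta+V_L)}u_0$. Let $w_{j,L}(s)=e^{(t_j-s)(\Delta+V_L)}\delta_{x_j}\ge0$ for $s<t_j$, extended by zero. Then $DF_j(h)=\iint hu_Lw_{j,L}$. As $L\to\infty$ the heat kernels decrease to those with Dirichlet condition on $\Sigma$, by monotone convergence of forms \cite{Si}. So in $D_l$ the function $u_L$ converges boundedly to $e^{r_ls}U_l$, where $U_l$ is the Dirichlet heat flow of $u_0$ in $D_l$. Also $w_{j,L}$ decreases to the backward Dirichlet heat kernel $w_j$ of the exterior of the discs, which does not depend on the $r_l$.

Let $N_j$ be the normal derivative of $w_j$ on $\R\times\Sigma$, pointing away from the discs. Near $\R\times\Sigma$ we have, as distributions,
\[
Lw_{j,L}\,\delta_\Sigma=\Big(\partial_s+\Delta+\sum_lr_l\mathbf 1_{D_l}\Big)w_{j,L}\longrightarrow(\partial_s+\Delta)w_j=N_j\,\delta_\Sigma .
\]
These are positive measures, so they converge vaguely. By the Poisson formula for the heat equation in a disc, $Lw_{j,L}$ converges locally uniformly in $\R\times D_l$. The limit is $W_j^{r_l}$, where $W_j^r$ solves $(\partial_s+\Delta+r)W=0$, equals $N_j$ on $\partial D_l$ and vanishes for $s\ge t_j$. Hence for $h\in C_c^\infty(D_l)$,
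\[
L\,DF(V_L)(h)\longrightarrow C_l(h,r_l),\qquad C_l(h,r)=\Big(\int_0^T\!\!\int_{D_l}h\,e^{rs}U_lW_j^r\Big)_{j\le n}.
\]
It follows that $C_1(h_1,r_1),\dots,C_n(h_n,r_n)$ are linearly dependent for all $h_l$ and $r_l$. So for some $l$ the vectors $C_l(h,r)$ do not span $\R^n$.

\emph{Step 3: contradiction.} There is thus $a\ne0$ with
\[
\int_0^Te^{rs}U_l(s,y)\sum_ja_jW^r_j(s,y)\dd s=0\qquad(r\in\R,\ y\in D_l).
\]
Divide by the distance from $y$ to $\partial D_l$ and let it tend to zero. This is allowed since $|\nabla U_l|\lesssim s^{-1/2}$. By injectivity of the Laplace transform, $\partial_{\mathbf n}U_l\cdot\sum_ja_jN_j=0$ on $(0,T)\times\partial D_l$.

The normal derivative $\partial_{\mathbf n}U_l$ is real analytic there. It is not identically zero, by the eigenfunction expansion, since no Dirichlet eigenfunction has vanishing normal derivative. Hence $\sum_ja_jN_j=0$ on $(0,T)\times\partial D_l$. Then $\sum_ja_jw_j$, which is zero in $D_l$, solves the backward heat equation across $\partial D_l$. By analyticity in space it vanishes in the connected exterior of the discs, at all positive times other than the $t_j$. This is impossible near the latest $z_j$ with $a_j\ne0$.
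\end{proof}

\subsection{Densities for the values at finitely many points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) the function $e^{t\Delta}u_0$ takes values in $I_0$, so it solves \eqref{eq:ren} for every $\eps$. We turn to (b).

We first show that almost surely
\begin{equation}\label{eq:move}
\partial_tu\text{ vanishes on no non-empty open subset of }(0,T)\times\T^2 .
\end{equation}
If \eqref{eq:move} fails, then $\partial_tu\equiv0$ by Proposition~\ref{prop:ucp}. So $u_0$ has a continuous version and $u(t)=u_0$ for all $t$. Suppose this has positive probability. Apply Lemma~\ref{lem:mall}(i) to $u(t,x)-u_0(x)$ at a countable dense set of points, in the direction $h=1$. For some $\omega$ we get $\G(g(u_0))\equiv0$. But $t^{-1}\G(g(u_0))(t)\to g(u_0)$ as $t\to0$, by \eqref{eq:S2}. So $g$ vanishes on $u_0(\T^2)=I_0$, contrary to assumption.

By Lemma~\ref{lem:mall}(ii) it suffices to prove that $DF$ is almost surely onto, where $F=(u(z_1),\dots,u(z_n))$ and $t_1\le\dots\le t_n$. We argue by induction, the case $n=0$ being empty. Let $\hat F=(F_1,\dots,F_{n-1})$, and let $\mathcal A$ be the event that $DF$ is not onto. For almost every $\omega\in\mathcal A$, the map $D\hat F$ is onto, all $n\times n$ minors of $DF$ vanish to infinite order along $\PP$, and \eqref{eq:move} and the conclusion of Proposition~\ref{prop:rep} hold. Fix such an $\omega$.

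Choose a subspace $\mathcal E\subset\PP$ on which $D\hat F$ is bijective. By the inverse function theorem there is a smooth $\Gamma$ with $F_n(\omega+e)=\Gamma(\hat F(\omega+e))$ for small $e\in\mathcal E$. The observable
\[
\Psi=u(z_n)-\Gamma(u(z_1),\dots,u(z_{n-1}))
\]
is flat at $\omega$. To see this, write $\PP_N=\mathcal E\oplus\mathcal E'$ and use $(\hat F,h')$, $h'\in\mathcal E'$, as local coordinates. Then $\Psi=0$ for $h'=0$. By Cramer's rule, the first derivatives of $\Psi$ in $h'$ are $n\times n$ minors of $DF$ divided by a non-vanishing function. The adjoint state of $\Psi$ is $w=\sum_ja_jG(\cdot\,;z_j)$ with $a_n=1$.

Suppose that $\partial_s\theta\ne0$ somewhere in $(0,t_n)\times\T^2$. By Corollary~\ref{cor:ind}, $w$ vanishes on no open subset of this region. So there is an open box $I\times B$, with no $t_j$ in $I$ and no $x_j$ in $B$, on which $\partial_s\theta$ and $w$ are both non-zero. Pick a non-repetitive $y\in B\cap\mathcal Y$ and a clean interval $J\subset\theta(I,y)$ avoiding the values $\theta(t_j,y)$. Apply Proposition~\ref{prop:twin} to a level in $J$ and its crossing in $I$. We obtain $i\ne j$ with $i\sim j$, which is a contradiction.

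Therefore $g''(u)\partial_su=0$ on $(0,t_n)\times\T^2$, and \eqref{eq:move} gives $g''(u)=0$ there. The set $u((0,t_n]\times\T^2)$ is an interval whose closure contains $I_0$. On this closure $g$ coincides with its tangent line $\ell$ at $\min I_0$. The affine function $\ell$ is deterministic and not identically zero on $I_0$. Let $F^\ell$ be the vector of point values for the non-linearity $\ell$. By locality, $F=F^\ell$ almost surely on $\mathcal A$. Lemma~\ref{lem:mall}(i) then gives $DF=DF^\ell$ almost surely on $\mathcal A$, and Proposition~\ref{prop:aff} shows that $\mathbb P(\mathcal A)=0$.
\end{proof}

\appendix

\section{Unique continuation}\label{app}

We prove Proposition~\ref{prop:ucp}. The notation introduced here is local to this appendix.

\medskip\noindent\emph{Step 1: divergence form.}
Reverse time in the adjoint case, divide by $m$, and restrict to a compact time interval. We get a solution of \eqref{eq:lin} with $b=2\nabla\log m$, where $b$ and $c$ are smooth in time with values in $\CC^{-\kappa}$. The solution is smooth in time with values in $\CC^{2-\kappa}$, by the rescaling argument of Proposition~\ref{prop:sol}.

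For large $\lambda$, a Neumann series solves $(\lambda-\Delta-b\cdot\nabla)\psi=c$ with $\psi\in\CC^{2-\kappa}$ smooth in time. Divide the solution by $e^\psi$, put $\gamma=m^2e^{2\psi}$, and rename $b=\nabla\log\gamma$. We arrive at
\begin{equation}\label{eq:W}
LW:=\partial_tW-\Delta W-b\cdot\nabla W=c_0W,\qquad c_0=\lambda\psi+|\nabla\psi|^2-\partial_t\psi .
\end{equation}
The functions $c_0$, $\gamma^{\pm1}$ and $\partial_t\gamma$ are bounded, and $\Delta+b\cdot\nabla=\gamma^{-1}\operatorname{div}\gamma\nabla=:\mathcal L$.

It suffices to show that $W$ vanishes on one time slice. Forward uniqueness is clear, and backward uniqueness follows from the Dirichlet quotient argument \cite{BT}. Indeed, where $H=\int\gamma W^2>0$, set $N=H^{-1}\int\gamma|\nabla W|^2$. Since $\mathcal LW+NW$ is orthogonal to $W$ in $L^2(\gamma)$,
\[
N'=-\frac2H\langle\mathcal LW+NW,\ \mathcal LW+NW+c_0W\rangle_{L^2(\gamma)}+O(N)\le C(1+N).
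\]
As $(\log H)'=-2N+O(1)$, a positive $H$ cannot reach zero.

\medskip\noindent\emph{Step 2: vanishing to infinite order.}
We argue as in \cite{dFG}. Take a density point of $E$ as the origin, and let $[t_0,t_1]\subset I$. Put $Q_r=(t_0-r^2,t_1)\times B_r$. For $t\in I$, the H\"older and Sobolev inequalities give, as $r\to0$,
\[
\|W\|_{L^2(B_r)}\le|B_r\setminus E|^{1/4}\|W\|_{L^4(B_r)}\le o(1)\big(r\|\nabla W\|_{L^2(B_r)}+\|W\|_{L^2(B_r)}\big).
\]
Caccioppoli's inequality for \eqref{eq:W} reads $r\|\nabla W\|_{L^2(Q_r)}\lesssim\|W\|_{L^2(Q_{2r})}$. Hence $\|W\|_{L^2(Q_r)}\le o(1)\|W\|_{L^2(Q_{2r})}$, and by iteration
\begin{equation}\label{eq:inf}
\|W\|_{L^2(Q_r)}+\|\nabla W\|_{L^2(Q_r)}=O(r^l)\qquad\text{for every }l .
\end{equation}

\medskip\noindent\emph{Step 3: the Carleman estimate for $L^0=\partial_t-\Delta$.}
This estimate is of the type in \cite{EV,Ve}, and we include its short proof. Let $r=|y|$ and $h=\tau(r-\log r)$ with $\tau$ large. Write $L_\tau=e^hLe^{-h}$, and likewise $L^0_\tau$. With $\|\cdot\|$ the norm of $L^2(\R\times\T^2)$, set
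\[
\tn F=\tau^{1/2}\|r^{1/2}\nabla F\|+\tau^{3/2}\|r^{-1/2}F\| .
\]
For $F$ supported in $\{r_0\le r\le\frac12\}$ with $F,\partial_tF,\nabla^2F\in L^2$, we claim that, uniformly in $r_0>0$,
\begin{equation}\label{eq:C0}
\tn F\lesssim\|rL^0_\tau F\| .
\end{equation}
We may take $F$ smooth with compact support. In the coordinates $y=e^{-x}(\cos\phi,\sin\phi)$ we have $r^2L^0_\tau=S+A$, where
\[
S=-\partial_x^2-\partial_\phi^2-h'^2,\qquad A=2h'\partial_x+h''+e^{-2x}\partial_t,\qquad h'=\tau(1-r),\quad h''=\tau r .
\]
Integrate by parts in $\mathrm dt\,\mathrm dx\,\mathrm d\phi$. This gives
\[
2\int SF\,AF=\int\big[4h''F_x^2+(4h'^2h''-h'''')F^2-4e^{-2x}F_xF_t\big].
\]
Substituting $e^{-2x}F_t=AF-2h'F_x-h''F$, we obtain
\[
\int(SF+AF)^2=\int\big[(SF)^2+(AF-2F_x)^2+(8h'+4h''-4)F_x^2+(4h'^2h''+\tau r)F^2\big].
\]
This controls $\int[(SF)^2+\tau F_x^2+\tau^3rF^2]$. Expanding $\tau\int rF\,SF$ then controls $\tau\int rF_\phi^2$. In Cartesian coordinates this is \eqref{eq:C0}.

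\medskip\noindent\emph{Step 4: the distributional drift.}
Let $(\rho_j)_{j\ge4}$ be a dyadic partition of unity on $\{0<r\le R\}$, $R=\frac1{16}$, with $\rho_j$ supported in $\{2^{-j-1}\le r\le2^{-j+1}\}$. Let $\tilde\rho_j$ be similar cut-offs, equal to $1$ near $\operatorname{supp}\rho_j$ and supported in $\{2^{-j-2}\le r\le2^{-j+2}\}$. Put $\Lambda_j=\tau2^j$. Suppose that $F\in L^2_tH^{3/2}$ and $L_\tau F=F_0+F_1$, with all three supported in $[t_0,t_1]\times\{r_0\le r\le R\}$. We claim that for large $\tau$, uniformly in $r_0$,
\begin{equation}\label{eq:C1}
\tn F\lesssim\mathcal M:=\|rF_0\|+\sum_j\Lambda_j^2\|\rho_jF_1\|_{L^2_tH^{-1/2}} .
\end{equation}

First let $b=0$. Put $U_j=\tilde\rho_j(L^0+1)^{-1}(\rho_jF_1)$. The operator $(L^0+1)^{-1}$ maps $L^2_tH^{-1/2}$ to $L^2_tH^{3/2}$. On $\operatorname{supp}\tilde\rho_j$, both $L^0_\tau-L^0$ and $[L^0,\tilde\rho_j]$ are of first order with coefficients $O(\Lambda_j^2)$. Hence
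\[
\tn{U_j}+\|L^0_\tau U_j-\rho_jF_1\|\lesssim\Lambda_j^2\|\rho_jF_1\|_{L^2_tH^{-1/2}} .
\]
The sum $\sum_jU_j$ is finite and $L^0_\tau(F-\sum_jU_j)\in L^2$. So \eqref{eq:C0} applies to $F-\sum_jU_j$ and gives \eqref{eq:C1}.

For general $b$ we have $L^0_\tau F=F_0+F_1+b\cdot\nabla_hF$, where $\nabla_hF=\nabla F-F\nabla h$. Let $K$ be a large constant. Since $b\in L^\infty_t\CC^{-\kappa}$ for every $\kappa$, a frequency cut-off at $\Lambda_j^{8K}$ gives $b=b_j+b_j'$ with
\[
\|b_j\|_{L^\infty}\lesssim\Lambda_j^{1/4},\qquad\|b_j'\|_{L^\infty_t\CC^{-1/4}}\lesssim\Lambda_j^{-K}.
\]
We apply the case $b=0$, adding $\sum_j\rho_jb_j\cdot\nabla_hF$ to $F_0$ and $\sum_j\rho_jb_j'\cdot\nabla_hF$ to $F_1$. The first addition costs at most
\[
C\tau^{1/4}\|r^{1/2}\nabla_hF\|\lesssim\tau^{-1/4}\tn F .
\]
For the second we use $\|aU\|_{H^{-1/2}}\lesssim\|a\|_{-1/4}\|U\|_{H^{1/3}}$. Derivatives of $h$ and of the cut-offs are bounded by powers of $\Lambda_j$. So the cost is at most $C\sum_j\Lambda_j^{K_0-K}\|\tilde\rho_jF\|_{L^2_tH^{3/2}}$, where $K_0$ is an absolute constant.

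The same product estimate and interpolation give $\|U\|_{L^2_tH^{3/2}}\lesssim\|LU\|_{L^2_tH^{-1/2}}+\|U\|$. Moreover $L(\tilde\rho_jF)-\tilde\rho_jL_\tau F$ is a combination of $F$, $\nabla F$ and $bF$ whose coefficients are built from derivatives of $h$ and $\tilde\rho_j$. After enlarging $K_0$ we therefore have
\[
\|\tilde\rho_jF\|_{L^2_tH^{3/2}}\lesssim\Lambda_j^{K_0}(\tn F+\mathcal M).
\]
With $K=2K_0+1$ the second addition costs $O(\tau^{-1})(\tn F+\mathcal M)$. Both costs are absorbed for large $\tau$, and \eqref{eq:C1} follows.

\medskip\noindent\emph{Step 5: conclusion.}
Let $d=(t-t_0)(t_1-t)$ and $\zeta=\exp(-d^{-3})$ on $(t_0,t_1)$, extended by zero. Let $\chi$ be a radial cut-off, equal to $1$ on $\{2r_0\le r\le R/2\}$ and supported in $\{r_0\le r\le R\}$. Apply \eqref{eq:C1} to $F=e^h\zeta\chi W$, with
\[
F_0=c_0F+e^h\zeta'\chi W,\qquad F_1=-e^h\zeta\big(2\nabla\chi\cdot\nabla W+W\Delta\chi+W\,b\cdot\nabla\chi\big).
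\]
The term $c_0F$ is absorbed. Since $|\zeta'|\lesssim d^{-4}\zeta$, so is the part of $e^h\zeta'\chi W$ where $d^{-4}\le\epsilon_0(\tau/r)^{3/2}$, for a small constant $\epsilon_0$. Elsewhere $d^{-3}\gtrsim(\tau/r)^{9/8}$, while $h\lesssim\tau/r$. There $e^h|\zeta'|\lesssim e^h\zeta^{1/2}\lesssim1$.

By \eqref{eq:inf}, the contribution of $F_1$ from $\{r\le2r_0\}$ tends to zero as $r_0\to0$, for fixed $\tau$. The rest of $F_1$ is supported in $\{R/2\le r\le R\}$. As $h$ decreases in $r$, we obtain
\[
e^{h(R/4)}\|\zeta W\|_{L^2(\R\times B_{R/4})}\lesssim1+\tau^{C}e^{h(R/2)}
\]
for an absolute constant $C$. Letting $\tau\to\infty$ shows that $W=0$ on $(t_0,t_1)\times B_{R/4}$, and hence on $I\times B_{R/4}$. Every point of this ball is a density point of it. Finitely many repetitions therefore give $W=0$ on $I\times\T^2$, and Step 1 completes the proof. \qed

\end{document}
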